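\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Lg}{\mathfrak{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Integrable $G$-Strands in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rigid body on $SO(3)_K$ and the Bloch-Iserles equation on $Sp(2)$ are known to extend to integrable $G$-strands. Here the restriction on the dimension is removed. For every $n$, each Manakov top on $SO(n)_K$, including the physical $n$-dimensional rigid body, is extended to a $G$-strand with a quadratic Lagrangian and a Lax pair. The generic such strand is hyperbolic with $n$ wave speeds and has infinitely many independent local integrals in involution. The construction comes from a general criterion, which contains the two known strands as special cases and assigns strands to every pencil of Lie brackets through a semisimple one. A converse is also proved: a diagonal hyperbolic $SO(n)$-strand with one extra diagonal quadratic integral belongs to this family, apart from a product case on $SO(4)$. Finally, a real reduction of the $U(n)$-strand gives an integrable extension of the $n\times n$ Bloch-Iserles equation.
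\end{abstract}

\tableofcontents

\section{Euler-Poincar\'e equations for a quadratic $G$-strand}

A $G$-strand turns an Euler-Poincar\'e (EP) ordinary differential equation into a field theory in one space dimension, and one would like integrability to survive this step. For isotropic tops it does, since the principal chiral model is integrable \cite{ZM}. Holm, Ivanov and Percival \cite{HIP}, who introduced strands, proved it for anisotropic tops on $SO(3)_K$ and $Sp(2)$. They mapped both strands to the $P$-chiral model, the anisotropic chiral field that goes back to Cherednik \cite{Ch}. Both groups have dimension three, and the multicomponent Bloch-Iserles system was left for later work.

Strands with Lax pairs have since been found on $SO(4)$ and $SE(3)$ \cite{HI}, on symmetric spaces \cite{AHI} and on semisimple groups \cite{GHR}. The Hamiltonians of \cite{GHR} are only of first degree in the strain. Their inertia operators are invariant under a Cartan subgroup, which excludes the generic rigid body. The Yang-Baxter and elliptic models \cite{Kl,LW} deform the chiral model in higher rank, with inertia operators of a special form. We know of no strand with a quadratic Lagrangian and a nondegenerate elastic energy that has been shown to be integrable and to contain Manakov's $n$-dimensional rigid body \cite{Ma} for all $n$. This paper provides one.

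\paragraph{Left $G$-invariant Lagrangian.}
The following facts are taken from \cite{HIP}.
\begin{itemize}
\item Let the Lie algebra $\g$ of $G$ carry a nondegenerate invariant symmetric form $\langle\,\cdot\,,\,\cdot\,\rangle$. A map $g(t,s)\in G$ has angular velocity $X=g^{-1}g_t$ and strain $Y=g^{-1}g_s$.
\item A reduced Lagrangian $\ell(X,Y)$ has momentum $P=\partial\ell/\partial X$ and Hamiltonian density $h(P,Y)=\langle P,X\rangle-\ell$. Then $X=\partial h/\partial P$, and we write $\Xi=\partial h/\partial Y$ for the stress.
\item The $G$-strand equations are the EP equation and the auxiliary equation,
\begin{equation}\label{strand}
\mathcal E:=P_t+[X,P]-\Xi_s-[Y,\Xi]=0,\qquad
\mathcal F:=Y_t-X_s+[X,Y]=0 .
\end{equation}
\item These equations are Hamiltonian for the Lie-Poisson bracket
\begin{equation}\label{LP}
\{H_1,H_2\}=\int \big\langle X_1,[P,X_2]+\nabla\Xi_2\big\rangle+\big\langle \Xi_1,\nabla X_2\big\rangle\,ds ,
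\end{equation}
where $\nabla=\partial_s+[Y,\,\cdot\,]$, $X_k=\delta H_k/\delta P$ and $\Xi_k=\delta H_k/\delta Y$.
\end{itemize}
Fields are smooth and periodic in $s$ unless stated otherwise.

\begin{definition}
A strand is {\bf quadratic} if $h$ is a quadratic form in $(P,Y)$. Its {\bf top} is the equation $\dot P=[P,X]$ obeyed by its $s$-independent solutions with $Y=0$.
\end{definition}

\paragraph{Overview and organization of the paper.}
The main example is the $SO(n)$-strand with Lagrangian
\begin{equation}\label{mainLag}
\ell=\frac12\sum_{i<j}\frac{a_i-a_j}{c_i-c_j}\,\big(X_{ij}-c_iY_{ij}\big)\big(X_{ij}-c_jY_{ij}\big),
\end{equation}
where the $a_i$ are distinct and the $c_i$ are distinct. Its top is the Manakov top, and Manakov's parameters $c_i$ become wave speeds. We call it the {\bf Manakov strand}.

Section \ref{gen-sec} gives a criterion for a quadratic strand to have a Lax pair. The criterion recovers both integrable strands of \cite{HIP} and applies to all pencils of Lie brackets through a semisimple one. Section \ref{SOn-sec} treats $SO(n)_K$, together with the symplectic and unitary groups. Section \ref{int-sec} proves that (\ref{mainLag}) has infinitely many independent commuting local integrals. Section \ref{class-sec} proves the converse theorem, and Section \ref{BI-sec} treats the Bloch-Iserles equation.

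Several ingredients are borrowed. Section \ref{gen-sec} adapts the Adler-Kostant-Symes scheme \cite{STS} to the factorizing subalgebras of Golubchik and Sokolov \cite{GS02,GS04}, with a pairing that plays the role of the twist function in \cite{DLMV}. When $P$ and $Y$ do not depend on $s$, the Manakov strand reduces to the multidimensional Steklov-Lyapunov system \cite{BF,Sk,GS04}. The closest earlier equations are the reduced Lam\'e equations of Ferapontov \cite{Fe} and Mokhov \cite{Mo}. They are related to (\ref{mainLag}) much as the $P$-chiral model is related to the $SO(3)_K$-strand; see Remark \ref{Lame}.

\section{Euler-Poincar\'e procedure for constructing Lax pairs}\label{gen-sec}

\subsection*{(a) The Lax matrix}

Let $\Lg=\g((\ep))$ be the Lie algebra of formal Laurent series, and let $\Lg_+=\g[[\ep]]$. Give $\Lg$ the invariant pairing
\begin{equation}\label{pair}
(\xi,\eta)=\res\,\langle\xi,\eta\rangle\,\frac{d\ep}{\ep^2}\,,
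\end{equation}
which is the coefficient of $\ep^1$ in $\langle\xi,\eta\rangle$.

\begin{definition}
An {\bf isotropic complement} is a subalgebra $\n\subset\Lg$ with $\Lg=\Lg_+\oplus\n$ and $(\n,\n)=0$. We write $\xi=\xi_++\xi_-$ for this splitting. A {\bf multiplier} is a series $f\in\R((\ep))$ with $f\n\subset\n$.
\end{definition}

These definitions and the invariance of the pairing give
\begin{equation}\label{incl}
\n\subset\n^\perp,\qquad [\n,\n^\perp]\subset\n^\perp,\qquad f\n^\perp\subset\n^\perp .
\end{equation}

\begin{lemma}\label{lift}
For each $P,Y\in\g$ there is exactly one $\cL\in\n^\perp$ of the form $\cL=Y+\ep P+O(\ep^2)$.
\end{lemma}

\begin{proof}
The space $\ep^2\Lg_+$ is orthogonal to $\Lg_+$, and (\ref{pair}) identifies it with the full dual space of $\Lg/\Lg_+\cong\n$. Hence exactly one element of $\ep^2\Lg_+$ defines the same functional on $\n$ as $Y+\ep P$. Subtract this element from $Y+\ep P$.
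\end{proof}

\subsection*{(b) The Hamiltonians and their zero-curvature representation}

\begin{theorem}\label{general}
Let $\n$ be an isotropic complement and $f$ a multiplier. Put $h_f=\frac12(f\cL,\cL)$ and $\cM=(f\cL)_+$.
\begin{enumerate}
\item[{\bf i}] The strand equations (\ref{strand}) for $h_f$ are equivalent to
\begin{equation}\label{ZCR}
\cL_t-\cM_s+[\cM,\cL]=0 .
\end{equation}
\item[{\bf ii}] The functionals $\int h_f\,ds$, for all multipliers $f$, and the Taylor coefficients of the trace of the monodromy of $\partial_s+\cL$, in all finite-dimensional representations of $\g$, commute with one another under (\ref{LP}).
\end{enumerate}
\end{theorem}

\begin{proof}
Call $\Psi(s)\in\Lg$ a gradient of a functional $H$ if $\delta H=\int(\Psi,\delta\cL)\,ds$. Since $\delta\cL\in\n^\perp$, we have $(\Psi,\delta\cL)=(\Psi_+,\delta\cL)$. Therefore
\begin{equation}\label{grad}
\Psi_+=\frac{\delta H}{\delta P}+\ep\,\frac{\delta H}{\delta Y}+O(\ep^2).
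\end{equation}

{\bf i}. The functional $\int h_f\,ds$ has gradient $f\cL$, so $\cM=X+\ep\,\Xi+O(\ep^2)$. The left side of (\ref{ZCR}) is thus $\mathcal F+\ep\,\mathcal E+O(\ep^2)$. By (\ref{incl}), both $\cM=f\cL-(f\cL)_-$ and $[\cM,\cL]=-[(f\cL)_-,\cL]$ lie in $\n^\perp$. So the left side of (\ref{ZCR}) lies in $\n^\perp$, and by Lemma \ref{lift} it vanishes exactly when $\mathcal F=\mathcal E=0$.

{\bf ii}. The operator $D=\partial_s+[\cL,\,\cdot\,]$ is skew for $\int(\,\cdot\,,\,\cdot\,)\,ds$. If $H_1,H_2$ have gradients $\Psi,\Theta$, then (\ref{LP}) and (\ref{grad}) give $\{H_1,H_2\}=\int(\Psi_+,D\Theta_+)\,ds$. By (\ref{incl}), $(\Psi_-,D\Theta_-)=0$. Consequently
\[
\{H_1,H_2\}=\int(\Psi,D\Theta)-(\Psi_-,D\Theta)+(D\Psi,\Theta_-)\,ds .
\]
This equals $\int(\Psi,D\Theta)\,ds$ whenever $D\Psi$ and $D\Theta$ lie in $\n^\perp$.

For $\Psi=f\cL$ we have $D\Psi=f\cL_s\in\n^\perp$. Next let $\Omega(s)$ be the monodromy based at $s$. It satisfies $\Omega_s+[\cL,\Omega]=0$ and $\delta\tr\Omega=-\int\tr(\Omega\,\delta\cL)\,ds$. Define $\tau\in\Lg_+$ by $\langle\tau,x\rangle=\tr(\Omega x)$ for $x\in\g$. The coefficient of $\ep^k$ in $\tr\Omega$ then has gradient $\Psi=-\ep^{1-k}\tau$, and $D\Psi=0$. Hence every bracket involving a monodromy coefficient vanishes. The remaining brackets are integrals of $(f_1\cL,f_2\cL_s)=\frac12\partial_s(f_1f_2\cL,\cL)$, so they vanish too.
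\end{proof}

\subsection*{(c) Recovering the $SO(3)_K$ and $Sp(2)$ strands}

The integrable strands of \cite{HIP} have $\ell=\frac12|X|^2-\frac12|Y|^2$, with a Euclidean norm on a three-dimensional simple Lie algebra. Choose a basis $e_1,e_2,e_3$ that is orthogonal for both this norm and the Killing form. Let $(i,j,k)$ denote a permutation of $(1,2,3)$, so that $[e_i,e_j]\in\R e_k$. If $X_k,Y_k\in\R e_k$ are the components of $X,Y$, then
\begin{equation}\label{HIPLag}
\ell=\frac12\sum_k I_k\big(\langle X_k,X_k\rangle-\langle Y_k,Y_k\rangle\big),\qquad I_k\ne0 .
\end{equation}

\begin{proposition}\label{recover}
Every strand (\ref{HIPLag}) is a case of Theorem \ref{general}.
\end{proposition}

\begin{proof}
We use the elliptic algebra that underlies Cherednik's Lax pair. Put
\[
m_k=I_iI_j,\qquad \lambda=u^{-2},\qquad w_k=u^{-1}(1+m_ku^2)^{1/2},\qquad f=w_1w_2w_3 ,
\]
so that $w_k^2=\lambda+m_k$. The form $-\lambda\,d\lambda/(2f)=u^{-2}(1+O(u^2))\,du$ has no residue. It therefore equals $d\ep/\ep^2$ for some $\ep=u+O(u^3)$. Let
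\[
\n=\bigoplus_k\big(w_k\,\R[\lambda]+w_iw_j\,\R[\lambda]\big)e_k .
\]
This is a subalgebra with multiplier $f$. It is complementary to $\Lg_+$ because each pole order occurs exactly once among the $w_k\lambda^p$ and $w_iw_j\lambda^p$.

We have $\langle\n,\n\rangle\subset\R[\lambda]+f\,\R[\lambda]$. The forms $\lambda^p\,d\lambda/f$ have no residue by parity in $u$, and the forms $\lambda^p\,d\lambda$ are exact. Hence $\n\subset\lambda^{-1}\n\subset\n^\perp$. It follows that $\n$ is isotropic and that
\[
\cL=\lambda^{-1}\sum_k\big(w_iw_jY_k+w_kP_k\big),\qquad
(f\cL)_+=\lambda^{-1}\sum_k\big(w_iw_j\,m_kP_k+w_k\,m_im_jY_k\big).
\]
The multiplier $f/(I_1I_2I_3)$ now gives $X_k=P_k/I_k$ and $\Xi_k=I_kY_k$, as (\ref{HIPLag}) requires.
\end{proof}

\subsection*{(d) Strands from pencils of Lie brackets}

Let $\g$ be semisimple, with its Killing form. Suppose that $[x,y]_\ep=[x,y]-\ep[x,y]'$ is a Lie bracket for all $\ep$. Since $H^2(\g,\g)=0$, this deformation is formally trivial. That is, there is a series $T=1-\ep W+O(\ep^2)$ of linear maps of $\g$ such that $T[x,y]_\ep=[Tx,Ty]$. The subalgebra in the next theorem is that of \cite{GS02}. What matters here is that it is always isotropic.

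\begin{theorem}\label{pencil}
The space $\n=T\big(\ep^{-1}\g[\ep^{-1}]\big)$ is an isotropic complement, and every polynomial in $\ep^{-1}$ is a multiplier. The resulting commuting quadratic strands have the Lax matrix
\[
\cL=(T^{\top})^{-1}\big(Y+\ep(P-W^{\top}Y)\big),
\]
where $\top$ is the adjoint for the Killing form. For $f=\ep^{-2}$ the top has Hamiltonian $\langle P,WP\rangle$.
\end{theorem}

\begin{proof}
The map $T$ preserves $\Lg_+$ and is invertible on it, so $\n$ is a complement. Clearly $\ep^{-1}\n\subset\n$. For $p,q\ge1$,
\[
[T\ep^{-p}x,T\ep^{-q}y]=T\big(\ep^{-p-q}[x,y]-\ep^{1-p-q}[x,y]'\big)\in\n .
\]
The form $\langle Tx,Ty\rangle$ is the Killing form of $[\,\cdot\,,\,\cdot\,]_\ep$, so it is a polynomial of degree at most two in $\ep$. Thus $\ep^{-p-q}\langle Tx,Ty\rangle$ has no term in $\ep^1$, which proves isotropy. The stated $\cL$ begins with $Y+\ep P$, and $\langle\cL,T\ep^{-p}x\rangle$ contains no positive power of $\ep$. So $\cL$ is the element given by Lemma \ref{lift}. For $Y=0$ and $f=\ep^{-2}$, the density $h_f$ is the coefficient of $\ep$ in $\frac12\langle(T^\top)^{-1}P,(T^\top)^{-1}P\rangle$, namely $\langle P,WP\rangle$.
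\end{proof}

Theorem \ref{general} does not say how many of its integrals are independent; for example, the pencil with $[\,\cdot\,,\,\cdot\,]'=0$ gives trivial dynamics. We now make the construction explicit for the classical groups and settle independence for (\ref{mainLag}).

\section{The $SO(n)_K$ strand}\label{SOn-sec}

\subsection{Hamiltonian and Lax pair}

Let $K$ be an invertible real symmetric matrix, and put $Z^*=K^{-1}\bar Z^TK$. The group $SO(n)_K$ preserving $K$ has Lie algebra $\g=\{Z:Z^*=-Z\}$, on which we use the pairing $\langle Z_1,Z_2\rangle=-\frac12\operatorname{Re}\tr(Z_1Z_2)$. The next theorem holds equally for real antisymmetric $K$, which gives the symplectic groups, and for complex matrices with Hermitian $K$, which gives the unitary groups.

\begin{theorem}\label{Lax}
Let $A=A^*$ and $C=C^*$ commute. Let $\Phi$ be a symmetric operator on $\g$ that satisfies Manakov's condition $[A,\Phi P]=[C,P]$. Then the strand with Hamiltonian density
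\begin{equation}\label{Ham}
h=\tfrac12\langle P,\Phi P\rangle+\tfrac12\langle P,CY+YC\rangle+\tfrac18\big\langle Y,[A,[C,Y]]\big\rangle
\end{equation}
has the top $\dot P=[P,\Phi P]$. Its equations hold if and only if (\ref{ZCR}) holds for all $\lambda$, with
\begin{equation}\label{LM}
\cL=Y+(\lambda-A)^{-1}U,\qquad \cM=X+(\lambda-A)^{-1}CU,\qquad U=P+\tfrac12[A,Y].
\end{equation}
\end{theorem}

\begin{proof}
The derivatives of $h$ are
\[
X=\Phi P+\tfrac12(CY+YC),\qquad \Xi=\tfrac12(CP+PC)+\tfrac14[C,[A,Y]] .
\]
Put $V=CU$ and write it as $\frac12(CU+UC)+\frac12[C,U]$. Manakov's condition then gives $V=\Xi+\frac12[A,X]$. Since $[A,Y]$ and $[A,X]$ are self-adjoint,
\begin{equation}\label{UV}
U+U^*=[A,Y],\qquad V+V^*=[A,X].
\end{equation}
The Jacobi identity also gives
\begin{equation}\label{Ueq}
U_t-V_s+[X,U]-[Y,V]=\mathcal E+\tfrac12[A,\mathcal F].
\end{equation}
Let $B=\lambda-A$. Using $[Z,B^{-1}]=B^{-1}[Z,A]B^{-1}$ for $Z=X,Y$, we find
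\[
\cL_t-\cM_s+[\cM,\cL]=\mathcal F+B^{-1}\big(\mathcal E+\tfrac12[A,\mathcal F]\big)
+B^{-1}\Big\{\big(V+[X,A]\big)B^{-1}U-\big(U+[Y,A]\big)B^{-1}V\Big\}.
\]
By (\ref{UV}), the expression in braces is $U^*B^{-1}V-V^*B^{-1}U=U^*[B^{-1},C]U=0$. What remains vanishes for all $\lambda$ exactly when $\mathcal F=\mathcal E=0$.
\end{proof}

The matrix $\cL$ arises from Theorem \ref{pencil} with $[x,y]'=xAy-yAx$. One takes $Tx=bxb$, where $b=(1-\ep A)^{1/2}$, conjugates by $b^{-1}$ and sets $\lambda=1/\ep$.

When $\Phi$ is invertible, the Legendre transform of (\ref{Ham}) is
\[
\ell=\tfrac12\langle Z,\Phi^{-1}Z\rangle-\tfrac18\big\langle Y,[A,[C,Y]]\big\rangle,\qquad Z=X-\tfrac12(CY+YC).
\]

\begin{corollary}
For every $n$, the following strands have the Lax pair (\ref{LM}).
\begin{enumerate}
\item[{\bf i}] The Manakov strand (\ref{mainLag}) on $SO(n)$.
\item[{\bf ii}] The strand of the physical rigid body with mass matrix $\Lambda=\operatorname{diag}(\Lambda_i)>0$,
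\[
\ell=\tfrac12\sum_{i<j}(\Lambda_i+\Lambda_j)(X_{ij}-\Lambda_iY_{ij})(X_{ij}-\Lambda_jY_{ij}).
\]
\item[{\bf iii}] For every invertible symmetric $K$, the $SO(n)_K$-strand with $\ell=-\frac14\tr\big((KX+Y)^2\big)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For {\bf i}, take $K=1$, $A=\operatorname{diag}(a_i)$, $C=\operatorname{diag}(c_i)$ and
\begin{equation}\label{omega}
(\Phi P)_{ij}=\omega_{ij}P_{ij},\qquad \omega_{ij}=\frac{c_i-c_j}{a_i-a_j}\,.
\end{equation}
For {\bf ii}, take $A=\Lambda^2$, $C=\Lambda$ and $\Phi^{-1}X=\Lambda X+X\Lambda$. For {\bf iii}, take $A=K$, $C=-K^{-1}$ and $\Phi^{-1}X=KXK$, and use $KYK^{-1}=-Y^T$ and $(KX)^T=-KX$.
\end{proof}

The kinetic energy in {\bf iii} is half the squared Euclidean norm of the antisymmetric matrix $KX$. This is the choice made for $n=3$ in \cite{HIP}.

\subsection{Characteristic form}

Here and in Section \ref{int-sec} we consider the Manakov strand (\ref{mainLag}). Since the $a_i$ are distinct, $U$ is an arbitrary matrix with zero diagonal, and it determines $(P,Y)$. Put
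\[
\rho_i=\sum_{j\ne i}\frac{U_{ij}^2}{a_i-a_j}\,,\qquad\hbox{so that}\qquad h=\frac12\sum_ic_i\rho_i .
\]

\begin{proposition}\label{char}
The equations of the Manakov strand are
\begin{equation}\label{chareq}
(\partial_t-c_i\partial_s)U_{ij}=\sum_{k\ne i,j}\frac{a_i-a_j}{a_j-a_k}\big(\omega_{ij}U_{jk}+\omega_{ik}U_{kj}\big)U_{ik},\qquad i\ne j .
\end{equation}
They imply $(\partial_t-c_i\partial_s)\rho_i=0$ for each $i$.
\end{proposition}

\begin{proof}
The two terms on the right of (\ref{Ueq}) are its antisymmetric and symmetric parts, both have zero diagonal, and $[A,\mathcal F]$ determines $\mathcal F$. So the strand equations are the vanishing of the off-diagonal entries of (\ref{Ueq}):
\[
(\partial_t-c_i\partial_s)U_{ij}=\sum_{k\ne i,j}U_{ik}(X_{kj}-c_iY_{kj})-(X_{ik}-c_kY_{ik})U_{kj} .
\]
By (\ref{UV}), $(a_k-a_j)Y_{kj}=U_{kj}+U_{jk}$ and $(a_k-a_j)X_{kj}=c_kU_{kj}+c_jU_{jk}$. Substitution gives (\ref{chareq}). Multiplying (\ref{chareq}) by $U_{ij}/(a_i-a_j)$ makes the summand antisymmetric in $j$ and $k$, so the sum over $j$ vanishes.
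\end{proof}

Thus each row of $U$ travels at its own speed, and changes shape only where it meets the other rows. The $\rho_i$ are the analogues of the two transported norms of the $P$-chiral model.

\begin{remark}[Relation to the Lam\'e equations]\label{Lame}
Let $\partial_k$ denote the flow with $c_i=\delta_{ik}$, and put $\beta_{ji}=U_{ij}/(a_i-a_j)$. For distinct indices, (\ref{chareq}) becomes
\[
\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad
\partial_i\beta_{ij}=\sum_{k\ne i,j}\frac{a_k-a_j}{a_j-a_i}\,\beta_{ki}\beta_{kj}.
\]
This is the system for flat pencils of metrics with constant eigenvalues \cite{Fe,Mo}, and the strand describes it along $\partial_s=\sum\partial_k$ and $\partial_t=\sum c_k\partial_k$. In this diagonal case the linear problem (\ref{LM}) and the quantities $\rho_i$ already appear in \cite{Fe}. What we add for this case is the Euler-Poincar\'e and Lie-Poisson structure, the identification of the top, and the results of Sections \ref{int-sec} and \ref{class-sec}. Holod \cite{Ho} gave a two-dimensional generalization of Steklov's equations. We have not compared it with (\ref{chareq}), and we claim no priority for the equations when $n=3$.
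\end{remark}

\section{Integrability of the Manakov strand}\label{int-sec}

\subsection{Local integrals in involution}

We first recall the standard formal diagonalization \cite{DS} in the form that we need. A quantity is called local if it is a function of the fields and finitely many of their $s$-derivatives.

\begin{lemma}\label{formal}
Let $\cL=z^{-1}R+O(1)$ and $\cM$ be matrix Laurent series in $z$ with local coefficients, which satisfy (\ref{ZCR}) on solutions. Let $r$ be a simple eigenvalue of $R$ whose right and left eigenvectors have nonzero $i$th entry. Then there are unique series $\psi=\sum_{m\ge0}\psi_mz^m$, with $i$th entry equal to $1$, and $\kappa=\sum_{m\ge0}\chi_mz^{m-1}$, with $\chi_0=r$, such that
\begin{equation}\label{eig}
(\partial_s+\cL)\psi=\kappa\psi .
\end{equation}
The $\chi_m$ are local conserved densities. Moreover, $\delta\int\kappa\,ds=\int\tr(\Pi\,\delta\cL)\,ds$ for a local series $\Pi$ that satisfies $\Pi_s+[\cL,\Pi]=0$.
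\end{lemma}

\begin{proof}
The vector $\psi_0$ is the normalized eigenvector. For $m\ge1$, equation (\ref{eig}) expresses $(R-r)\psi_m-\chi_m\psi_0$ through earlier coefficients. Since $r$ is simple, the map
\begin{equation}\label{bij}
(\varphi,\chi)\mapsto(R-r)\varphi-\chi\psi_0,\qquad \varphi\hbox{ with $i$th entry }0,
\end{equation}
is bijective. This gives existence, uniqueness and locality.

On a solution, write $(\partial_t+\cM)\psi=\nu\psi+\varphi$, where $\varphi$ has $i$th entry $0$. Then $\nu$ is the $i$th entry of $\cM\psi$, so it is local. Applying $\partial_t+\cM$ to (\ref{eig}) gives $(\partial_s+\cL-\kappa)\varphi=(\kappa_t-\nu_s)\psi$. A lowest nonzero coefficient of the pair $\big(\varphi,z(\kappa_t-\nu_s)\big)$ would lie in the kernel of (\ref{bij}). Hence $\kappa_t=\nu_s$.

The same recursion produces a row $\eta$ and a series $\tilde\kappa=r/z+\cdots$ with $-\eta_s+\eta\cL=\tilde\kappa\eta$. The series $\eta\psi$ is invertible because $r$ is simple, and $(\eta\psi)_s=(\kappa-\tilde\kappa)\eta\psi$. Dividing $\eta$ by $\eta\psi$, we may assume $\eta\psi=1$ and $\tilde\kappa=\kappa$. Varying (\ref{eig}) and multiplying by $\eta$ gives $\delta\kappa=\eta\,\delta\cL\,\psi+(\eta\,\delta\psi)_s$. So $\Pi=\psi\eta$ has the stated properties.
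\end{proof}

Fix $i$ and set $\lambda=a_i+z^2$ in (\ref{LM}). Conjugate $\cL$ and $\cM$ by the diagonal matrix with $z$ in position $i$ and $1$ elsewhere. Then $\cL$ becomes $z^{-1}R+O(1)$, and the only nonzero entries of $R$ are
\[
R_{ij}=U_{ij},\qquad R_{ji}=-\frac{U_{ij}}{a_i-a_j},\qquad j\ne i .
\]
Its nonzero eigenvalues are $\pm\sqrt{-\rho_i}$. Lemma \ref{formal} therefore applies, with $r=\sqrt{-\rho_i}$, to the open set of fields on which $\rho_i$ never vanishes. Write $H^{(i)}_m=\int\chi_m\,ds$ for the resulting integrals.

\begin{theorem}\label{local}
Let $n\ge3$. The local functionals $H^{(i)}_m$ are conserved by the Manakov strand, and
\[
\{H^{(i)}_m,H^{(j)}_{m'}\}=0\qquad\hbox{for all }i,j,m,m' .
\]
For each $i$, any finite set of the integrals $H^{(i)}_0,H^{(i)}_2,H^{(i)}_4,\dots$ is functionally independent.
\end{theorem}

\begin{proof}
Conservation follows from Lemma \ref{formal}. We now undo the conjugation, so that $\cL$ is again given by (\ref{LM}) and $\Pi$ is conjugated with it.

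\emph{Involution.} With $B=\lambda-A$, the matrix $B\cL=P+\frac12(BY+YB)$ is antisymmetric. Put $\Psi=(\Pi B^{-1})^T-\Pi B^{-1}$. Then $\tr(\Pi\,\delta\cL)=\langle\Psi,\delta(B\cL)\rangle$, so the generating series $H=\int\kappa\,ds$ has
\[
\frac{\delta H}{\delta P}=\Psi,\qquad \frac{\delta H}{\delta Y}=\tfrac12(B\Psi+\Psi B).
\]
Since $\cL B^{-1}=-B^{-1}\cL^T$, the equation for $\Pi$ gives $\Psi_s+\cL\Psi+\Psi\cL^T=0$. Equivalently,
\begin{equation}\label{Psi}
(\nabla\Psi)B=-B^{-1}U\Psi B-\Psi U^T .
\end{equation}
By (\ref{UV}), $\nabla B=U+U^T$, and therefore $\nabla(\Psi B)=\Psi U-B^{-1}U\Psi B$.

Let $\tilde H$, $\Theta$ and $\tilde B=\mu-A$ be the corresponding objects for $\mu=a_j+\zeta^2$, where $\zeta$ is a second formal variable. Using $B-\tilde B=\lambda-\mu$ and then (\ref{Psi}), we obtain
\begin{align}
\partial_s\tr(\Psi B\Theta\tilde B)
&=\tr\big((\Psi U-B^{-1}U\Psi B)\Theta\tilde B+\Psi B(\Theta U-\tilde B^{-1}U\Theta\tilde B)\big)\nonumber\\
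&=(\lambda-\mu)\tr\big(B^{-1}U\Psi B\Theta-\Psi\tilde B^{-1}U\Theta\tilde B\big)\nonumber\\
&=(\lambda-\mu)\tr\big(\Psi(\nabla\Theta)\tilde B-(\nabla\Psi)B\Theta-P[\Psi,\Theta]\big).\label{key}
\end{align}
On the other hand, after one integration by parts (\ref{LP}) reads
\[
-2\{H,\tilde H\}=\int\tr\big(\Psi(\nabla\Theta)B-(\nabla\Psi)\tilde B\Theta-P[\Psi,\Theta]\big)\,ds .
\]
This integrand differs from the trace in (\ref{key}) by $(\lambda-\mu)\,\partial_s\tr(\Psi\Theta)$. Hence $(\lambda-\mu)\{H,\tilde H\}=0$. Laurent series in $z$ and $\zeta$ have no zero divisors, so $\{H,\tilde H\}=0$.

\emph{Independence.} Choose $j,k$ so that $i,j,k$ are distinct. Consider fields for which $U_{ij}$ and $U_{ik}$ are the only nonzero entries of $U$, with $Y_{ij}=1$ and $Y_{ik}=\theta\phi(s)$ for small $\theta$. The only nonzero entries of $\cL$ are then $\cL_{il}=z^{-2}(\lambda-a_l)Y_{il}$ and $\cL_{li}=-Y_{il}$, for $l=j,k$. Eliminating the entries $j$ and $k$ of $\psi$ from (\ref{eig}) gives
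\[
z^2\kappa=-(\lambda-a_j)(\kappa-\partial_s)^{-1}1-\theta^2(\lambda-a_k)\,\phi\,(\kappa-\partial_s)^{-1}\phi ,
\]
where the inverses are expanded in powers of $z$. Write $\kappa=\kappa_0+\theta^2\kappa_1+O(\theta^4)$. Then $z^2\kappa_0^2=-(\lambda-a_j)$, and integrating the terms in $\theta^2$ gives
\begin{equation}\label{tri}
\int z\kappa_1\,ds=-\frac{\lambda-a_k}{2}\sum_{m\ge0}\frac{(-1)^mz^{2m}}{(z\kappa_0)^{2m+1}}\int(\partial_s^m\phi)^2\,ds .
\end{equation}
Both $\lambda-a_k$ and $z\kappa_0$ are invertible power series in $z^2$. So the $\theta^2$ term of $H^{(i)}_{2m}$ is a nonzero multiple of $\int(\partial_s^m\phi)^2ds$, plus similar terms with fewer derivatives. The variational derivatives of these terms are triangular combinations of $\phi,\partial_s^2\phi,\partial_s^4\phi,\dots$, which are linearly independent if $\phi$ has infinitely many Fourier modes. Any finite set of the differentials $dH^{(i)}_{2m}$ is therefore independent for small $\theta\ne0$.
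\end{proof}

\begin{remark}
Proposition \ref{char} and Theorem \ref{local} carry over to $SO(n)_K$ for diagonal $K$ of any signature. Conjugation by the complex matrix $K^{1/2}$ fixes $A$ and $C$ and makes $P$ and $Y$ antisymmetric, and the calculations above hold for complex entries.
\end{remark}

\subsection{Global solutions}

The energy density is $h=\frac12\sum_{i<j}\omega_{ij}^{-1}(X_{ij}^2-c_ic_jY_{ij}^2)$. For $n\ge3$ the products $c_ic_j$ cannot all be negative, so $h$ is not definite. The characteristic form still controls the solutions. The small-data argument below is Tartar's \cite{Ta}.

\begin{proposition}
Take smooth compactly supported data for (\ref{chareq}) on the line. The solution exists for all time if $n=3$. For any $n$, it exists for all time and is bounded if the $L^1$ norm of the data is small enough.
\end{proposition}

\begin{proof}
The system is semilinear and diagonal, so a smooth solution continues as long as it is bounded. It suffices to treat $t\ge0$. Along its characteristics, row $U_i$ obeys a linear equation whose coefficients are linear in the other rows.

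Let $n=3$ and order the indices so that $a_1<a_2<a_3$. The forms $\rho_1$ and $\rho_3$ are definite and are transported, so $U_1$ and $U_3$ stay bounded. Hence $U_2$ grows at most exponentially.

For general $n$, let $\sigma$ be the $L^1$ norm of the data and put $q(T)=\sum_{i\ne j}\int_0^T\!\int|U_i||U_j|\,ds\,dt$. Integration along characteristics gives $|U_i(t,s)|\le\gamma_i(s+c_it)$ for $t\le T$, with $\|\gamma_i\|_{L^1}\le\sigma+bq$. Because the speeds differ, $q\le b'(\sigma+bq)^2$. Here $b,b'$ depend only on $A$ and $C$. Since $q$ is continuous and $q(0)=0$, small $\sigma$ forces $q\le\sigma$ for all $T$. The integral of $|U_j|$ along a characteristic of $U_i$ is then at most $(1+b)\sigma/|c_i-c_j|$, and Gronwall's inequality bounds $U_i$.
\end{proof}

\section{Classification of diagonal $SO(n)$ strands}\label{class-sec}

We next show that the form of (\ref{mainLag}) is forced by much less than integrability. Call a quadratic form in $(X,Y)$ {\bf diagonal} if it is a sum of quadratic forms in the separate pairs $(X_{ij},Y_{ij})$. A diagonal Lagrangian in which each component has two distinct real wave speeds can be written as
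\begin{equation}\label{diagLag}
\ell=\frac12\sum_{i<j}I_{ij}(X_{ij}-p_{ij}Y_{ij})(X_{ij}-q_{ij}Y_{ij}),\qquad I_{ij}\ne0,\quad p_{ij}\ne q_{ij}.
\end{equation}
Its energy $h$ and its momentum $\langle P,Y\rangle$ are diagonal conserved densities.

\begin{theorem}\label{class}
Let $n\ge3$. The strand (\ref{diagLag}) has a diagonal quadratic conserved density outside the span of $h$ and $\langle P,Y\rangle$ if and only if one of the following holds:
\begin{enumerate}
\item[{\bf i}] it is a Manakov strand (\ref{mainLag});
\item[{\bf ii}] $n=4$, and $\ell$ is the sum of two copies of one $SO(3)$ Manakov Lagrangian, written in the self-dual and anti-self-dual components of $X$ and $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case {\bf i} the $n$ densities $\rho_i$ are conserved and linearly independent. In case {\bf ii}, adding the $\rho_i$ of the two copies gives three independent diagonal densities. We prove the converse in three steps.

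\emph{Step 1: a collinearity condition.} Regard the pairs $e=ij$ as edges of the complete graph, with standard basis $E_e$ of $\mathfrak{so}(n)$. Work modulo $\ep^2$ with the pairing (\ref{pair}). Each edge has two modes $v=(1+\ep w_v)E_e$, with speeds and weights
\[
(c_v,w_v)=(p_e,w_e)\quad\hbox{and}\quad(q_e,-w_e),\qquad w_e=\tfrac12I_e(p_e-q_e)\ne0 .
\]
The modes are orthogonal, and $(v,v)=2w_v$. Expand $J=Y+\ep P=\sum u_vv$. The Legendre transform gives $J'=X+\ep\,\Xi=\sum c_vu_vv$, and (\ref{strand}) reads $J_t=J'_s+[J,J']$.

A conserved density cannot contain the product $u_vu_{v'}$ of the two modes of an edge, because its time derivative would contain the inexact term $(c_v-c_{v'})u_{v'}\partial_su_v$. So the density is $\rho=\frac12\sum f_v(v,v)u_v^2$. Modulo a total derivative, $\rho_t$ is the cubic form $\big(\sum f_vu_vv,[J,J']\big)$, which must vanish. The coefficient of $u_vu_{v'}u_{v''}$ is $(v,[v',v''])$ times the determinant with rows $f$, $1$ and $c$. The first factor is zero unless the three edges form a triangle, and then it is $\pm(w_v+w_{v'}+w_{v''})$.

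Attach to each mode the point $(c_v,f_v)\in\R^2$. Conservation of $\rho$ now means:
\begin{quote}
$(*)$ Whenever one mode is chosen on each side of a triangle, either the three points are collinear or the three weights sum to zero.
\end{quote}
Let $S_e$ be the set of two points of the edge $e$, and let $L_e$ be the line through them. No $L_e$ is vertical. Hence $\rho$ lies in the span of $h$ (where $f=c$) and $\langle P,Y\rangle$ (where $f=1$) exactly when all the $L_e$ coincide.

\emph{Step 2: one triangle.} Write $c_x$ for the first coordinate of a point $x$. Call a triangle {\bf closed} if its sets $S_e$ are $\{x,y\}$, $\{y,z\}$, $\{z,x\}$ for distinct points $x,y,z$, and the corresponding inertias satisfy
\begin{equation}\label{closed}
I_{xy}(c_x-c_y)+I_{yz}(c_y-c_z)+I_{zx}(c_z-c_x)=0 .
\end{equation}
We claim that either the three lines of a triangle coincide, or they are distinct and the triangle is closed.

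Number the sides $1,2,3$, with points $x_k^\pm$ and weights $\pm w_k$. Since no $w_k$ is zero, at most one opposite pair of the sums $\pm w_1\pm w_2\pm w_3$ vanishes. Name the signs so that only $\pm(w_1+w_2+w_3)$ can vanish. By $(*)$, the points $x_k^+$ and $x_l^-$ are collinear with each of $x_m^\pm$. Thus, for $\{k,l,m\}=\{1,2,3\}$,
\begin{equation}\label{alt}
x_k^+=x_l^-\qquad\hbox{or}\qquad x_k^+,\,x_l^-\in L_m .
\end{equation}
If $L_1=L_2$, then (\ref{alt}) puts both $x_3^\pm$ on this line. So the lines are all equal or all distinct.

Suppose they are distinct. Some point $y_m$ of $S_k$ lies off $L_m$, and by (\ref{alt}) it also belongs to $S_l$, with the opposite sign. Since $y_m\notin L_m$ and $y_k,y_l\in S_m$, the points $y_1,y_2,y_3$ are distinct and not collinear. Each is the plus point of exactly one side. Applying $(*)$ to the three plus points gives $w_1+w_2+w_3=0$, which is (\ref{closed}).

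\emph{Step 3: all triangles.} Assume that the lines are not all equal. By Step 2, the lines $L_{1j}$ are then not all equal. We show that every triangle $1jk$ is closed.

Step 2 covers the case $L_{1j}\ne L_{1k}$. If $L_{1j}=L_{1k}$, choose $l$ with $L_{1l}\ne L_{1j}$. The triangles $1jl$ and $1kl$ are closed. If $x$ is the common point of $L_{1l}$ and $L_{1j}$, this gives
\[
S_{1j}=\{x,y_j\},\quad S_{1k}=\{x,y_k\},\quad S_{1l}=\{x,y_l\},\quad S_{jl}=\{y_j,y_l\},\quad S_{kl}=\{y_k,y_l\}.
\]
The point $y_l$ is not on $L_{jk}=L_{1j}$, so the triangle $jkl$ is closed too. Hence $y_j\ne y_k$ and $S_{jk}=\{y_j,y_k\}$. Relation (\ref{closed}) for $1jk$ is a signed sum of the relations for the other three faces of the tetrahedron $1jkl$. So $1jk$ is closed.

The sets $S_{12},\dots,S_{1n}$ are therefore distinct, and any two of them meet. Such two-element sets either share a point, or are the three sides of a triangle.

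If they share a point $x_1$, write $S_{1j}=\{x_1,x_j\}$. Then $S_{jk}=\{x_j,x_k\}$. Put $c_j=c_{x_j}$, $a_1=0$ and $a_j=I_{1j}(c_j-c_1)$. Relation (\ref{closed}) becomes $I_{jk}(c_j-c_k)=a_j-a_k$. This is case {\bf i}.

Otherwise $n=4$, and closedness gives $S_{12}=S_{34}=\{y,z\}$, $S_{13}=S_{24}=\{z,x\}$ and $S_{14}=S_{23}=\{x,y\}$. The lines of the triangle $234$ are then not all equal, so it is also closed. Let $\sigma$ be the left side of (\ref{closed}) formed with $I_{12},I_{13},I_{14}$. The three triangles through vertex $1$ give
\[
(I_{34}-I_{12})(c_y-c_z)=(I_{24}-I_{13})(c_z-c_x)=(I_{23}-I_{14})(c_x-c_y)=-\sigma .
\]
The triangle $234$ then gives $\sigma-3\sigma=0$. So $\sigma=0$, and opposite edges have equal speeds and equal inertias. In the variables $X_{12}\pm X_{34}$, $X_{13}\mp X_{24}$, $X_{14}\pm X_{23}$, and the same for $Y$, the Lagrangian splits into two equal parts that satisfy (\ref{closed}). This is case {\bf ii}.
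\end{proof}

For a wave speed $c$, call $\frac12\sum_{c_v=c}(v,v)u_v^2$ the {\bf intensity} of the waves of that speed.

\begin{corollary}
An $SO(3)$-strand (\ref{diagLag}) that conserves the total intensity of at least one wave speed is integrable. It is either a Manakov strand or, after a linear change of $(t,s)$, a strand of the form (\ref{HIPLag}).
\end{corollary}

\begin{proof}
An intensity corresponds to $f_v=1$ for $c_v=c$, and $f_v=0$ otherwise. If there are three or more speeds, this $f$ is not affine in $c_v$, and Theorem \ref{class} applies. If there are only two speeds, a linear change of $(t,s)$ makes them $\pm1$.
\end{proof}

\section{The multicomponent Bloch-Iserles strand}\label{BI-sec}

The Bloch-Iserles (BI) equation \cite{BI} is $\dot S=[N,S^2]$, where $S(t)$ is a real symmetric $n\times n$ matrix and $N$ is a constant real antisymmetric one. We extend it by adding a real antisymmetric field $Y$.

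\begin{theorem}\label{BI-thm}
For any $n$ and any $N$, define
\[
X=-(NS+SN)-\tfrac12(N^2Y+YN^2),\qquad \Sigma=-\tfrac12(N^2S+SN^2)-\tfrac14[N,[N^2,Y]],
\]
and consider the system
\begin{equation}\label{BIstrand}
S_t+[X,S]=\Sigma_s+[Y,\Sigma],\qquad Y_t+[X,Y]=X_s .
\end{equation}
\begin{enumerate}
\item[{\bf i}] It is an invariant subsystem of a quadratic $U(n)$-strand. Its $s$-independent solutions with $Y=0$ are exactly the solutions of the BI equation.
\item[{\bf ii}] It is equivalent to (\ref{ZCR}) for all $\nu$, with
\[
\cL=Y+(\nu-N)^{-1}\big(S+\tfrac12[N,Y]\big),\qquad
\cM=X-(\nu-N)^{-1}N^2\big(S+\tfrac12[N,Y]\big).
\]
\item[{\bf iii}] If $N$ has a simple nonzero eigenvalue, the system has infinitely many functionally independent local integrals on an open set of fields.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{Lax} on $\mathfrak u(n)$ with $A=\ii N$, $C=A^2$ and $\Phi P=AP+PA$. For $P=\ii S$ and real $Y$, the velocity is the real antisymmetric matrix $X$ above. The stress is $\Xi=\ii\Sigma$, with $\Sigma$ real symmetric. The strand equations preserve this form and become (\ref{BIstrand}). For $Y=0$ and no $s$-dependence they give $\dot S=[NS+SN,S]=[N,S^2]$. This proves {\bf i}, and {\bf ii} is (\ref{LM}) with $\lambda=\ii\nu$.

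For {\bf iii}, let $a\ne0$ be a simple eigenvalue of $A$ with unit eigenvector $e$. Use a unitary eigenbasis of $A$ that begins with $e,\bar e$, and put $z=\lambda-a$. The residue of $\cL$ at $z=0$ is the first row of $U$, completed by zeros. Lemma \ref{formal} applies with $r=U_{11}=\ii\,\bar e^{\,T}Se$, wherever this is nonzero.

To test independence, take $Y=0$ and $S=e\bar e^{\,T}+\bar ee^T+\theta\phi(s)(ee^T+\bar e\bar e^{\,T})$ with $\phi$ real. The only nonzero block of $\cL$ is
\[
\ii\begin{pmatrix}1/z&\theta\phi/z\\ \theta\phi/(z+2a)&1/(z+2a)\end{pmatrix}.
\]
With $d=2\ii a/\big(z(z+2a)\big)$, the $\theta^2$ term of $\int\kappa\,ds$ is
\[
-\frac{1}{z(z+2a)}\int\phi\,(d-\partial_s)^{-1}\phi\,ds
=-\frac1{2\ii a}\sum_{m\ge0}(-1)^md^{-2m}\int(\partial_s^m\phi)^2\,ds .
\]
This has the same triangular form as (\ref{tri}), so independence follows as before.
\end{proof}

\begin{remark}
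If $N$ is invertible, then at $\nu=0$ the matrices $N\cL=\frac12(NY+YN)-S$ and $N\cM=\frac12(NX+XN)-\Sigma$ are symmetric. Each solution of (\ref{BIstrand}) therefore defines a flat connection, and hence a map of the $(t,s)$-plane, with values in the symplectic group of $N$. The variational principle found here lives on $U(n)$. We do not claim that (\ref{BIstrand}) is an EP equation on the symplectic group itself.
\end{remark}

\section{Conclusions}

The integrability theorem of \cite{HIP} for $SO(3)_K$ and $Sp(2)$ is one case of Theorem \ref{general}, which also supplies Lax pairs for strands on semisimple groups of any rank. In particular, the Manakov tops on $SO(n)_K$ extend to quadratic strands for every $n$. For the generic member (\ref{mainLag}) we have proved the existence of infinitely many independent local integrals in involution. Theorem \ref{class} shows that, apart from a product case, no other strand of the form (\ref{diagLag}) has even one extra diagonal quadratic integral. The multicomponent BI equation, proposed for study in \cite{HIP}, has the integrable extension (\ref{BIstrand}).

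The extension to all dimensions has a price: the Manakov strand has $n$ wave speeds instead of two, and its energy is not definite. Nothing here decides the integrability of the Lorentz-invariant Lagrangian $\frac12|X|^2-\frac12|Y|^2$ in higher dimensions. Two natural questions remain. One is whether large solutions of (\ref{chareq}) can blow up when $n\ge4$. The other is which pencils in Theorem \ref{pencil} give strands with infinitely many independent local integrals.

\end{document}
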